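\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Triangle-free graphs of maximum degree $6$ are $5$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every triangle-free graph of maximum degree at most $6$ is shown to be
$5$-colorable. This proves Reed's conjecture for triangle-free graphs of
maximum degree $6$, and it refutes the degree $6$ case of Gr\"unbaum's
conjecture from 1970.
\end{abstract}

\section{Introduction}

We show that five colors suffice for every triangle-free graph of maximum
degree $6$. In 1968 Vizing~\cite{v} asked how large the chromatic number
$\chi$ of a triangle-free graph of maximum degree $\Delta$ can be, see also
Jensen and Toft~\cite{jt}. For $\Delta=6$ two conjectures predict different
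answers. Gr\"unbaum~\cite{gr} conjectured that there are $\Delta$-regular,
$\Delta$-chromatic graphs of arbitrarily large girth. Reed~\cite{re}
conjectured that every graph satisfies
$\chi \leq \lceil (\Delta+\omega+1)/2 \rceil$, where $\omega$ is the clique
number. So Gr\"unbaum's conjecture requires a triangle-free graph with
$\chi=\Delta=6$, and Reed's conjecture excludes it. Our result decides this
case in favor of Reed.

Our approach resembles the one by which Thomassen~\cite{t} proved that squares of
planar cubic graphs are $7$-colorable. The vertices are divided into a red
class and a blue class, the classes receive disjoint sets of colors, and the
work lies in finding a division without certain forbidden cycles. In~\cite{t}
the blue class takes three colors, and the red class takes four because its
graph is planar. Here the blue class takes one color, and the red class takes
four because it can be partitioned into two sets, each inducing a disjoint
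union of paths and $4$-cycles.

As far as we know, the best earlier bound for $\Delta=6$ was the bound $6$
given by Brooks' theorem~\cite{b}. For triangle-free graphs, Borodin and
Kostochka~\cite{bk}, Catlin~\cite{c1} and Lawrence~\cite{la} proved
$\chi \leq \lceil 3(\Delta+1)/4 \rceil$, and Kostochka~\cite{k2} proved
$\chi \leq 2\lceil (\Delta+2)/3 \rceil$. Both bounds equal $6$ when
$\Delta=6$. The first shows that no triangle-free graph has
$\chi=\Delta \geq 7$, while Chv\'atal~\cite{ch} found one with
$\chi=\Delta=4$. This left the degrees $5$ and $6$. Reed's bound for
triangle-free graphs was established by Kostochka~\cite{k1} when the girth is
at least $4(\Delta+2)\log \Delta$, and by Kang and Rosenfeld~\cite{kr} when
$\Delta \geq 524$. For asymptotic results see~\cite{m}, and for computer
searches among small graphs see~\cite{go}. We do not settle the case
$\Delta=5$.

\section{Terminology and notation}

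Graphs are finite and have no loops or multiple edges. A single vertex counts
as a path.

A \emph{split} of a graph $G$ is a partition of $V(G)$ into three possibly
empty sets $B,X,Y$ such that $B$ is independent. The vertices in $B$ are
\emph{blue}, the other vertices are \emph{red}, and $X,Y$ are the two
\emph{sides}. An edge is \emph{inner} if its ends are red and on the same
side. The \emph{inner graph} consists of the red vertices and the inner edges.
A split is \emph{optimal} if $B$ is a maximum independent set and no split
with the same number of blue vertices has fewer inner edges. Thus the minimum
is taken over all maximum independent sets.

A red vertex is \emph{tight} if it has degree precisely $2$ in the inner
graph. A red vertex $v$ is \emph{private} if it has precisely one blue
neighbor $w$. In that case we also call $v$ a \emph{private neighbor} of $w$.

We use two operations on splits. To \emph{flip} a red vertex is to transfer it
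to the other side. To \emph{swap} a private vertex $v$ with blue neighbor $w$
is to make $v$ blue, make $w$ red, and put $w$ on a side where it now has
fewest neighbors, with ties broken arbitrarily. After a swap the blue set is
still independent and has the same size. To \emph{move} a red vertex $v$ is to
swap it if it is private and to flip it otherwise. The \emph{entering vertex}
of the move is $v$ for a flip and $w$ for a swap. So a move changes the inner
graph by deleting $v$ and then adding the entering vertex with its new inner
edges.

Adapting terms from~\cite{t}, we call a cycle of the inner graph
\emph{forbidden} if it has at least five vertices. A \emph{dangerous path} is
a component of the inner graph which is a path with at least four vertices.
One more vertex can turn such a path into a forbidden cycle.

\section{Decomposing a triangle-free graph}

The plan of the proof is best explained from the smallest open case of Reed's
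conjecture, which is singled out in~\cite{kr}.

\begin{conjecture}
\label{c5}
Every triangle-free graph of maximum degree at most $5$ is $4$-colorable.
\end{conjecture}

Let $G$ be triangle-free with maximum degree $6$, and color a maximum
independent set blue. The red vertices induce a graph of maximum degree at
most $5$, so Conjecture~\ref{c5} would give a $5$-coloring of $G$. We can do
without the conjecture because we need only one good choice of the blue set.

Following Lov\'asz~\cite{lo}, distribute the red vertices on two sides with as
few inner edges as possible. The inner graph then consists of paths and
cycles, and only the odd cycles are an obstacle. If a vertex of an odd cycle
has at most four red neighbors, it can be flipped without increasing the
number of inner edges. The flip may close a new odd cycle, from which another
vertex is flipped, and so on. This procedure is due to Catlin~\cite{c2}.
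Kostochka~\cite{k2} adapted it to triangle-free graphs, and
Rabern~\cite{ra} gave a general version. From these proofs we take the device
of never moving an inner neighbor of the vertex that has just entered, and of
seeking a contradiction when a broken cycle is closed for the second time.

In our setting the procedure can be blocked by vertices with five red
neighbors. Such a vertex is private, however, and so it can be swapped.
Exchanges with a maximum independent set were used by Catlin~\cite{c3} in
connection with Brooks' theorem. What we add is a way to mix flips and swaps
without running in circles. We select in advance an independent set of
vertices which alone may be swapped, so that no swap is ever reversed.
Moreover, we swap a vertex only when a neighbor on its cycle is private as
well. That neighbor prevents the cycle from being closed again.

\section{Decomposing a triangle-free graph of maximum degree $6$}

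\begin{theorem}
\label{t1}
Let $G$ be a graph with the following properties:

$(c_1)$: $G$ contains no triangle.

$(c_2)$: Every vertex of $G$ has degree at most $6$.

\vspace{3mm}

Then $G$ has a split such that:

\vspace{3mm}

$(i)$: The blue vertices form a maximum independent set.

$(ii)$: Every component of the inner graph is a path or a $4$-cycle.
\end{theorem}

We use $(c_1)$ mostly in the form that two vertices with a common neighbor are
nonadjacent. Cycles of length $4$ are permitted in $(ii)$ because the proof
needs two adjacent tight vertices in each dangerous path.

\vspace{3mm}

\emph{Proof of Theorem \ref{t1}}.
Claims 1--5 hold for every optimal split of $G$. We shall apply them to
several different splits.

\vspace{3mm}

{\bf Claim 1}: Every red vertex has a blue neighbor, and hence at most five
red neighbors.

\vspace{3mm}

A red vertex without a blue neighbor could be added to the blue set, which is
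a maximum independent set. This proves Claim 1.

\vspace{3mm}

{\bf Claim 2}: The inner graph has maximum degree at most $2$.

\vspace{3mm}

By Claim 1, a red vertex with at least three neighbors on its own side has at
most two on the other side. Flipping it would reduce the number of inner
edges. This proves Claim 2.

\vspace{3mm}

{\bf Claim 3}: Moving a tight vertex produces an optimal split, and the
entering vertex is tight in that split.

\vspace{3mm}

Let $v$ be tight. Two inner edges disappear when $v$ leaves its side. If $v$
is not private, it has at least two blue neighbors, by Claim 1, and therefore
at most $6-2-2=2$ neighbors on the other side. If $v$ is private, its blue
neighbor $w$ has at most five neighbors besides $v$, so $w$ is put on a side
where it has at most two neighbors. In both cases the number of blue vertices
is unchanged, and the entering vertex creates at most two inner edges. By
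optimality it creates precisely two. This proves Claim 3.

\vspace{3mm}

{\bf Claim 4}: A tight vertex has at most one tight neighbor on the other
side.

\vspace{3mm}

Suppose that a tight vertex $v$ has two tight neighbors $a,b$ on the other
side. By $(c_1)$, the only edges among $v,a,b$ are $va$ and $vb$. Flip all
three vertices. The edges $va,vb$ still join different sides. The six inner
edges incident with $v,a,b$ cease to be inner. An edge becomes inner only if
it joined the two sides and has precisely one end in $\{v,a,b\}$. By Claim 1
there is at most one such edge at $v$, and there are at most two at each of
$a,b$. So we lose six inner edges and gain at most five, contrary to
optimality. This proves Claim 4.

\vspace{3mm}

{\bf Claim 5}: If a blue vertex $w$ has a tight private neighbor $v$, then $w$
has at most one tight neighbor other than $v$.

\vspace{3mm}

Suppose that $a,b$ are two tight neighbors of $w$ other than $v$. Swap $v$. By
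Claim 3, the new split is optimal and $w$ is tight in it. By $(c_1)$, neither
$a$ nor $b$ is adjacent to $v$, so each of them keeps its two inner edges. By
Claim 2, neither is on the same side as $w$. Hence, in the new split, $w$ has
two tight neighbors on the other side, contrary to Claim 4. This proves
Claim 5.

\vspace{3mm}

Now let $S_0$ be an optimal split with as few forbidden cycles as possible. If
it has none, then it satisfies $(i)$ and $(ii)$, by Claim 2 and $(c_1)$. We
therefore assume that $S_0$ has a forbidden cycle $C_0$, and we derive a
contradiction.

Let $\mathcal{K}$ consist of $C_0$ and all dangerous paths of $S_0$. The
members of $\mathcal{K}$ are components of the inner graph of $S_0$. In each
of them we \emph{mark} two adjacent vertices which are tight in $S_0$. In
particular, the ends of a dangerous path are not marked. The marks are fixed
for the rest of the proof.

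\vspace{3mm}

{\bf Claim 6}: $G$ has an independent set $T$ consisting of precisely one
marked vertex from each member of $\mathcal{K}$.

\vspace{3mm}

Let $M$ be the subgraph of $G$ induced by the marked vertices. An edge of $M$
which is inner in $S_0$ joins the two marked vertices of one member of
$\mathcal{K}$. These edges form a perfect matching of $M$. The other edges of
$M$ join tight vertices on different sides of $S_0$, so they form a matching,
by Claim 4. A union of two matchings is bipartite. Let $T$ be one class of a
bipartition of $M$. This proves Claim 6.

\vspace{3mm}

We shall construct optimal splits $S_0,S_1,\ldots$ with inner graphs
$H_0,H_1,\ldots$, together with cycles $C_0,C_1,\ldots$ and \emph{distinct}
members $K_0,K_1,\ldots$ of $\mathcal{K}$, where $K_0=C_0$. Step $i$ obtains
$S_{i+1}$ from $S_i$ by moving a vertex $v_i$, chosen as follows.

\vspace{3mm}

{\bf Rule}: If some marked vertex of $K_i$ is not private in $S_i$, then $v_i$
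is such a vertex, and Step $i$ is a flip. If both marked vertices of $K_i$ are
private in $S_i$, then $v_i$ is the one in $T$, and Step $i$ is a swap.

\vspace{3mm}

We write $u_i$ for the entering vertex of Step $i$, and $P_i$ for the path
$C_i-v_i$. The construction will satisfy the following for each $i$.

\vspace{3mm}

$(a)$: If $i \geq 1$, then $C_i$ consists of the path $K_i$, the vertex
$u_{i-1}$, and the two edges from $u_{i-1}$ to the ends of $K_i$.

$(b)$: $H_i$ is the disjoint union of the paths $P_0,\ldots,P_{i-1}$, the
cycle $C_i$, and the components of $H_0$ other than $K_0,\ldots,K_i$.

\vspace{3mm}

Both statements hold for $i=0$. Suppose that $S_i,C_i,K_i$ have been
constructed for all $i \leq t$. By $(a)$ and $(b)$, the cycle $C_t$ is
forbidden, and $S_t$ has as many forbidden cycles as $S_0$. The marked
vertices of $K_t$ lie on $C_t$, so they are tight in $S_t$. We perform Step
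$t$. By Claim 3, the resulting split $S_{t+1}$ is optimal.

The graph $H_{t+1}-u_t$ equals $H_t-v_t$, which has one forbidden cycle fewer
than $H_0$. By the choice of $S_0$, the vertex $u_t$ lies on a forbidden cycle
$C_{t+1}$ of $S_{t+1}$. By Claim 2, this cycle is a component of $H_{t+1}$.
Hence $Q=C_{t+1}-u_t$ is a component of $H_t-v_t$, and it is a path with at
least four vertices. By $(b)$, either $Q$ is a member of $\mathcal{K}$ other
than $K_0,\ldots,K_t$, or $Q$ is one of $P_0,\ldots,P_t$.

To exclude the second possibility we record three facts. They rest on the
observation that Step $i$ changes the color or side of no vertex other than
$v_i$ and $u_i$.

\vspace{3mm}

{\bf Fact 1}: If $s \leq t$, then the vertices of $P_s$ remain on one and the
same side in $S_s,\ldots,S_{t+1}$.

\vspace{3mm}

Indeed, $v_s$ is not in $P_s$. For $s<i \leq t$, the vertex $v_i$ lies on
$C_i$, which is disjoint from $P_s$ by $(b)$.

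\vspace{3mm}

{\bf Fact 2}: If $s<t$, then $v_t$ is tight in $S_s$, does not lie on $C_s$,
and is on the same side in $S_s$ as in $S_t$.

\vspace{3mm}

Indeed, $v_t$ is an interior vertex of the path $K_t$. By $(b)$, this path is
a component of $H_s$ other than $C_s$. It contains none of
$v_0,\ldots,v_{t-1}$, as these lie in other members of $\mathcal{K}$.

\vspace{3mm}

{\bf Fact 3}: If Step $t$ is a swap, then $u_t$ is blue in each of
$S_0,\ldots,S_t$.

\vspace{3mm}

Indeed, $u_t$ is blue in $S_t$ and adjacent to $v_t$, which belongs to $T$.
Since $T$ is independent, $u_t$ is not in $T$. By the Rule, only vertices of
$T$ ever change from red to blue.

\vspace{3mm}

{\bf Claim 7}: $Q$ is none of $P_0,\ldots,P_t$.

\vspace{3mm}

Suppose that $Q=P_s$, where $s \leq t$. Let $a,b$ be the ends of $P_s$. They
are the neighbors of $v_s$ on $C_s$, and also the neighbors of $u_t$ on
$C_{t+1}$. So $a,b$ are tight in both $S_s$ and $S_{t+1}$. By Fact 1 we may
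name the sides such that $P_s$ lies on the side $X$ in all of
$S_s,\ldots,S_{t+1}$. Then $v_s$ is on the side $X$ in $S_s$, and $u_t$ is on
the side $X$ in $S_{t+1}$.

We first show that $s<t$. If $s=t$ and Step $t$ is a flip, then $u_t=v_s$ has
been transferred to the side $Y$, a contradiction. If $s=t$ and Step $t$ is a
swap, then $v_t,u_t,a$ form a triangle, contrary to $(c_1)$. So $s<t$.

\vspace{3mm}

{\bf Case $1$: Step $t$ is a flip.}

\vspace{3mm}

Then $v_t=u_t$ is adjacent to $a,b$, and it is on the side $Y$ in $S_t$. By
Fact 2, it is tight and on the side $Y$ in $S_s$. In that split it has the two
tight neighbors $a,b$ on the side $X$. This contradicts Claim 4 for $S_s$.

\vspace{3mm}

{\bf Case $2$: Step $t$ is a swap.}

\vspace{3mm}

{\bf Subcase $2.1$: Step $s$ is a flip.}

\vspace{3mm}

Then $v_s=u_s$ is on the side $Y$ in $S_{s+1}$. As $s+1 \leq t$, statement
$(a)$ shows that the neighbors of $v_s$ on $C_{s+1}$ are the ends of
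$K_{s+1}$. The marked vertex $v_{s+1}$ is an interior vertex of $K_{s+1}$.
Therefore $v_s$ is an interior vertex of $P_{s+1}$. This path is a component
of $H_t-v_t$ other than $Q$, and hence a component of $H_{t+1}$. So $v_s$ is
tight in $S_{t+1}$, and by Fact 1 it is still on the side $Y$. It has the two
tight neighbors $a,b$ on the side $X$. This contradicts Claim 4 for $S_{t+1}$.

\vspace{3mm}

{\bf Subcase $2.2$: Step $s$ is a swap.}

\vspace{3mm}

By the Rule, both marked vertices of $K_s$ are private in $S_s$. One of them
is $v_s$. The other is a neighbor of $v_s$ on $C_s$, say $a$. By Fact 3, the
vertex $u_t$ is blue in $S_s$. As $u_t$ is adjacent to $a$, it follows that
$a$ is a tight private neighbor of $u_t$ in $S_s$. But $u_t$ is also adjacent
to $b$ and to $v_t$. By Fact 2, the vertices $a,b,v_t$ are distinct and all
tight in $S_s$. This contradicts Claim 5 for $S_s$, and Claim 7 is proved.

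\vspace{3mm}

Thus $Q$ is a member of $\mathcal{K}$ other than $K_0,\ldots,K_t$. We put
$K_{t+1}=Q$, and then $(a)$ and $(b)$ hold for $i=t+1$. So the construction
never stops and yields infinitely many distinct members of the finite set
$\mathcal{K}$. This is impossible, and Theorem~\ref{t1} follows.

\section{The conjectures of Reed and Gr\"unbaum}

Theorem~\ref{t1} gives the coloring at once. We state the result for all
$\Delta \geq 6$. The case $\Delta=6$ is the new one, and it implies the
others, which go back to \cite{bk}, \cite{c1}, \cite{la}.

\begin{theorem}
\label{t2}
Let $\Delta \geq 6$, and let $G$ be a triangle-free graph of maximum degree at
most $\Delta$. Then $G$ is $(\Delta-1)$-colorable.
\end{theorem}

\emph{Proof of Theorem \ref{t2}}.
We use induction on $\Delta$. If $\Delta=6$, take a split as in
Theorem~\ref{t1}. By $(ii)$, each side induces a bipartite graph. Use the
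colors $1,2$ on one side, the colors $3,4$ on the other side, and the color
$5$ on the blue vertices.

If $\Delta>6$, give one color to a maximal independent set and delete it. The
remaining graph has maximum degree at most $\Delta-1$, so $\Delta-2$ further
colors suffice by the induction hypothesis. This proves Theorem~\ref{t2}.

\vspace{3mm}

Since $\lceil (6+2+1)/2 \rceil=5$, we obtain the following.

\begin{corollary}
Reed's conjecture holds for all triangle-free graphs of maximum degree $6$.
There is no $6$-regular, $6$-chromatic graph of girth at least $4$.
\end{corollary}

Cranston and Rabern~\cite{cr} proved that $\chi \geq \Delta$ implies
$\omega \geq \Delta-3$ whenever $\Delta \geq 13$ or
$\Delta \equiv 1 \pmod 3$. The implication is trivial for $\Delta \leq 5$, and
Theorem~\ref{t2} supplies the first case that their result does not cover,
namely $\Delta=6$.

Five is now the only maximum degree for which it is unknown whether a
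triangle-free graph can have $\chi=\Delta$. This is Conjecture~\ref{c5}. For
$\Delta=6$, the answer to Vizing's question is $4$ or $5$, and we do not know
which. Reed's conjecture also predicts five colors when $\Delta=6$ and
$\omega=3$. Our proof does not cover that case.

\begin{thebibliography}{99}

\bibitem{bk}
O.V.~Borodin and A.V.~Kostochka, On an upper bound of a graph's chromatic
number, depending on the graph's degree and density.
{\em J. Combinatorial Theory Ser. B} {\bf 23} (1977) 247--250.

\bibitem{b}
R.L.~Brooks, On colouring the nodes of a network.
{\em Proc. Cambridge Philos. Soc.} {\bf 37} (1941) 194--197.

\bibitem{c1}
P.A.~Catlin, A bound on the chromatic number of a graph.
{\em Discrete Math.} {\bf 22} (1978) 81--83.

\bibitem{c2}
P.A.~Catlin, Another bound on the chromatic number of a graph.
{\em Discrete Math.} {\bf 24} (1978) 1--6.

\bibitem{c3}
P.A.~Catlin, Brooks' graph-coloring theorem and the independence number.
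{\em J. Combinatorial Theory Ser. B} {\bf 27} (1979) 42--48.

\bibitem{ch}
V.~Chv\'atal, The smallest triangle-free $4$-chromatic $4$-regular graph.
{\em J. Combinatorial Theory} {\bf 9} (1970) 93--94.

\bibitem{cr}
D.W.~Cranston and L.~Rabern, Graphs with $\chi=\Delta$ have big cliques.
{\em SIAM J. Discrete Math.} {\bf 29} (2015) 1792--1814.

\bibitem{go}
J.~Goedgebeur, On minimal triangle-free $6$-chromatic graphs.
{\em J. Graph Theory} {\bf 93} (2020) 34--48.

\bibitem{gr}
B.~Gr\"unbaum, A problem in graph coloring.
{\em Amer. Math. Monthly} {\bf 77} (1970) 1088--1092.

\bibitem{jt}
T.R.~Jensen and B.~Toft, Graph Coloring Problems.
{\em John Wiley, New York} (1995).

\bibitem{kr}
R.J.~Kang and M.~Rosenfeld, On Vizing's problem for triangle-free graphs.
{\em Electronic J. Combinatorics} {\bf 32}(4) (2025) P4.3.

\bibitem{k1}
A.V.~Kostochka, Degree, girth and chromatic number.
{\em Colloq. Math. Soc. J\'anos Bolyai} {\bf 18} (1978) 679--696.

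\bibitem{k2}
A.V.~Kostochka, A modification of a Catlin's algorithm (in Russian).
{\em Methods and Programs of Solutions Optimization Problems on Graphs and
Networks} {\bf 2} (1982) 75--79.

\bibitem{la}
J.~Lawrence, Covering the vertex set of a graph with subgraphs of smaller
degree. {\em Discrete Math.} {\bf 21} (1978) 61--68.

\bibitem{lo}
L.~Lov\'asz, On decomposition of graphs.
{\em Studia Sci. Math. Hungar.} {\bf 1} (1966) 237--238.

\bibitem{m}
M.~Molloy, The list chromatic number of graphs with small clique number.
{\em J. Combinatorial Theory Ser. B} {\bf 134} (2019) 264--284.

\bibitem{ra}
L.~Rabern, A note on vertex partitions. {\em arXiv:1107.1735} (2011).

\bibitem{re}
B.~Reed, $\omega$, $\Delta$, and $\chi$.
{\em J. Graph Theory} {\bf 27} (1998) 177--212.

\bibitem{t}
C.~Thomassen, The square of a planar cubic graph is $7$-colorable.
{\em J. Combinatorial Theory Ser. B} {\bf 128} (2018) 192--218.

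\bibitem{v}
V.G.~Vizing, Some unsolved problems in graph theory (in Russian).
{\em Uspekhi Mat. Nauk} {\bf 23} (1968) 117--134.

\end{thebibliography}
\end{document}
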